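\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ara}{\operatorname{ara}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\co}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\et}{\text{\rm \'et}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Arithmetic rank and cohomological dimension]{A superlinear gap between arithmetic rank and cohomological dimension}
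\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in characteristic zero, the number of equations needed to define an algebraic set is not bounded by any linear function of its local cohomological dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $R$ be a polynomial ring in finitely many variables over $K$, and let $I\subset R$ be a nonzero proper ideal. The \emph{arithmetic rank} $\ara(I)$ is the least number of elements that generate an ideal with the same radical as $I$. The \emph{cohomological dimension} $\cd(I)$ is the largest $i$ for which $H^i_I(R)\neq 0$. These satisfy
\[
\hgt(I)\le \cd(I)\le \ara(I).
\]

Our subject is the size of the gap in the second inequality. In positive characteristic there is no bound on it at all. The ideal of maximal minors of a generic $t\times (t+1)$ matrix has cohomological dimension $2$ by \cite{PS}, and arithmetic rank $t+1$ by \cite{BS}. In characteristic zero this example disappears, as both invariants equal $t+1$. One is left with the question of whether, in characteristic zero, local cohomology determines the number of equations up to a constant factor. We show that it does not.

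The examples are squarefree monomial ideals, built from the ten triples
\begin{equation}\label{triples}
\mathcal T=\{124,\ 125,\ 135,\ 136,\ 146,\ 234,\ 236,\ 256,\ 345,\ 456\}.
\end{equation}
Start with $R_0=K[x]$ and $I_0=(x)$. Given $I_k\subset R_k$, let $R_{k+1}$ be the tensor product over $K$ of six copies of $R_k$. For $1\le a\le 6$ let $I_k^{(a)}\subset R_{k+1}$ be the ideal generated by $I_k$ in the $a$-th copy, and set
\begin{equation}\label{recursion}
I_{k+1}=\sum_{abc\in\mathcal T} I_k^{(a)}\, I_k^{(b)}\, I_k^{(c)} .
\end{equation}
Thus $R_k$ is a polynomial ring in $6^k$ variables. Both invariants of $I_k$ can be computed exactly, and we do so in \S\ref{s:main}.

\begin{bigtheorem}\label{thmA}
If $\operatorname{char}K\neq 2$, then for every $k\ge 0$
\[
\cd(I_k)=\frac{5^k+1}{2},\qquad \ara(I_k)=\frac{3\cdot 6^k+2}{5}.
\]
In particular $\ara(I_k)\ge \cd(I_k)^{\alpha}$, where $\alpha=\log 6/\log 5>1.11$, and the ratio $\ara(I_k)/\cd(I_k)$ tends to infinity.
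\end{bigtheorem}

For $k=1,2,3$ the pairs $(\cd,\ara)$ are $(3,4)$, $(13,22)$ and $(63,130)$. The lower bound applies to arbitrary equations, homogeneous or not.

The gap persists among ideals that have only one nonzero local cohomology module, as a complete intersection does.

\begin{bigcorollary}\label{corB}
Suppose $\operatorname{char}K\neq 2$. For infinitely many $h$ there is a squarefree monomial ideal $J$ of height $h$, in a polynomial ring $R$ over $K$, such that $R/J$ is Cohen--Macaulay, $H^i_J(R)=0$ for all $i\neq h$, and
\[
\ara(J)\ge h^{\alpha}.
\]
\end{bigcorollary}

The monomials generating $I_k$ do not depend on $K$. Comparing two fields shows that the projective dimension of a monomial ideal can change by an unbounded factor with the characteristic.

\begin{bigcorollary}\label{corC}
The projective dimension of $R_k/I_k$ over $R_k$ is $(5^k+1)/2$ if $\operatorname{char}K\neq 2$, and is $(3\cdot 6^k+2)/5$ if $\operatorname{char}K=2$.
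\end{bigcorollary}

Theorem \ref{thmA} rules out a linear bound, and any bound of order $\cd(I)^\beta$ with $\beta<\alpha$. It does not decide the stronger question of whether $\ara(I)$ is bounded by \emph{some} function of $\cd(I)$ in characteristic zero, which we have not been able to answer. Nor do we claim that the exponent $\alpha$ is the best possible.

\bigskip\noindent\textbf{Relation to earlier work.}
The ideal $I_1$ is Reisner's ideal of the six-vertex real projective plane \cite{reisner}. Lyubeznik \cite{lyubeznik} proved that $\cd(I)=\pd(R/I)$ for every squarefree monomial ideal, and Yan \cite{yan} used \'etale cohomology to show that $I_1$ needs four equations. The case $k=1$ of Theorem \ref{thmA} is therefore known. Other ideals with $\ara>\cd$ in characteristic zero occur among the symmetric determinantal ideals studied by Barile \cite{barile}. For recent work comparing \'etale and coherent cohomological dimensions of subspace arrangements, see \cite{TV}.

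It is easy to make the \emph{difference} $\ara-\cd$ large, by taking sums or products of copies of $I_1$ in disjoint sets of variables. The ratio of the resulting \'etale lower bound to $\cd$ stays below $3/2$, however. We know of no earlier example in characteristic zero with $\ara\ge 2\cd$.

The tools we use are not new, although we include proofs of the forms that we need. The operation (\ref{recursion}) is an instance of the substitution of simplicial complexes, whose homology was computed by Ayzenberg \cite{ayzenberg}. The local cohomology of a monomial ideal is described in \cite{mustata}. The lower bound for arithmetic rank is that of Yan, and the upper bound is due to Schmitt--Vogel \cite{SV} and Gr\"abe \cite{graebe}. Composing a small example with itself, in order to turn a gap between two invariants into a gap between exponents, is a familiar device in the complexity theory of Boolean functions; see \cite{NS}. Our contribution is the observation that this device separates $\ara$ from $\cd$.

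\bigskip\noindent\textbf{The idea of the proof.}
A squarefree monomial ideal is encoded by a simplicial complex, whose faces are the sets of coordinates that can vanish at a point outside its zero locus. The cohomological dimension depends on the homology of the induced subcomplexes with coefficients in $K$. The arithmetic rank is also constrained by their homology with coefficients in $\F_2$.

Suppose that we substitute a copy of a second ideal for each variable. A homology class living on an induced subcomplex with $t$ vertices then has its degree raised by $t$ contributions from the second ideal. Under iteration, the rate of growth is governed by the largest \emph{number of vertices} of an induced subcomplex that is not acyclic, and not by the degree of its homology.

For the six-vertex projective plane this number is $6$ over $\F_2$. In any other characteristic the projective plane is acyclic, and the number drops to $5$. This accounts for the rates $6^k$ and $5^k$ in Theorem \ref{thmA}.

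\section{The ideals and their complexes}\label{s:complexes}

By a \emph{complex} on a finite set $V$ we mean a collection $\Sigma$ of subsets of $V$, called faces, that contains $\emptyset$ and is closed under passing to subsets. We do not require singletons to be faces. For $S\subset V$, the \emph{induced subcomplex} $\Sigma|_S$ consists of the faces contained in $S$.

Let $F$ be a field. We write $C(\Sigma)$ for the augmented simplicial chain complex over $F$, graded so that a face $\sigma$ has degree $|\sigma|$, and $\HH_i(\Sigma;F)$ for its homology. In the usual notation
\[
\HH_i(\Sigma;F)=\widetilde H_{i-1}(\Sigma;F).
\]
The complex $\{\emptyset\}$ has homology $F$ in degree $0$. The full simplex $2^V$ is acyclic when $V\ne\emptyset$.

\begin{definition}
The \emph{Leray number} of $\Sigma$ over $F$ is
\[
L_F(\Sigma)=\max\{\, i : \HH_i(\Sigma|_S;F)\neq 0 \text{ for some } S\subset V\,\}.
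\]
We say that it is \emph{attained on $S$} if $\HH_i(\Sigma|_S;F)\neq 0$ for $i=L_F(\Sigma)$.
\end{definition}

Now assume that $V\notin\Sigma$. For $S\subset V$ put $x^S=\prod_{v\in S}x_v$, and define a nonzero proper ideal
\[
I(\Sigma)=\big(x^{V\smallsetminus\sigma} : \sigma\in\Sigma\big)\subset K[x_v : v\in V].
\]
Let $U(\Sigma)\subset\mathbb A^V_K$ be the complement of its zero locus. A point lies in $U(\Sigma)$ exactly when the set of coordinates vanishing there is a face. Hence the minimal primes of $I(\Sigma)$ are the ideals $(x_v:v\in\tau)$, with $\tau$ a minimal nonface.

The scheme $U(\Sigma)$ is covered by the affine open sets
\begin{equation}\label{cover}
U_\sigma=\{x^{V\smallsetminus\sigma}\neq 0\}=\mathbb A^{\sigma}\times\mathbb G_m^{V\smallsetminus\sigma},\qquad \sigma\in\Sigma,
\end{equation}
and $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$.

\begin{definition}
Let $\Sigma$ and $\Gamma$ be complexes on $V$ and $W$. For $S\subset V\times W$ and $v\in V$, write $S_v=\{w\in W:(v,w)\in S\}$. The \emph{substitution} $\Sigma[\Gamma]$ is the complex on $V\times W$ whose faces are the sets $S$ with
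\[
\{v\in V: S_v\notin\Gamma\}\in\Sigma .
\]
\end{definition}

\begin{lemma}\label{lem:ideal}
Suppose $V\notin\Sigma$ and $W\notin\Gamma$. Let $I(\Gamma)^{(v)}$ be the copy of $I(\Gamma)$ in the variables indexed by $\{v\}\times W$. Then $V\times W\notin\Sigma[\Gamma]$, and
\[
I(\Sigma[\Gamma])=\sum_{\sigma\in\Sigma}\ \prod_{v\in V\smallsetminus\sigma} I(\Gamma)^{(v)} .
\]
\end{lemma}

\begin{proof}
The first claim is immediate from the definition. The factors in each product involve disjoint sets of variables, so both sides are generated by squarefree monomials and are radical. It suffices to compare their zero loci.

Fix a point, and let $S\subset V\times W$ be the set of coordinates vanishing there. The point lies outside the zero locus of the right side if and only if there is a $\sigma\in\Sigma$ with $S_v\in\Gamma$ for all $v\notin\sigma$. This says that $\{v:S_v\notin\Gamma\}$ is contained in a face of $\Sigma$, or in other words that $S\in\Sigma[\Gamma]$.
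\end{proof}

Let $P$ be the complex on $\{1,\ldots,6\}$ whose maximal faces are the complements of the triples (\ref{triples}), namely
\[
356,\ 346,\ 246,\ 245,\ 235,\ 156,\ 145,\ 134,\ 126,\ 123 .
\]
This is the standard triangulation of the real projective plane, with $6$ vertices, $15$ edges and $10$ triangles. Let $V_0$ be a set with one element, let $\Sigma_0=\{\emptyset\}$, and define
\[
V_{k+1}=\{1,\ldots,6\}\times V_k,\qquad \Sigma_{k+1}=P[\Sigma_k].
\]
In Lemma \ref{lem:ideal} it is enough to sum over maximal faces. Comparison with (\ref{recursion}) therefore gives $V_k\notin\Sigma_k$ and
\begin{equation}\label{identification}
I_k=I(\Sigma_k).
\end{equation}

\section{Homology of a substitution}\label{s:substitution}

Throughout this section homology is taken with coefficients in a field $F$. The next proposition is the homological form of Ayzenberg's description of a substitution \cite{ayzenberg}.

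\begin{proposition}\label{prop:kunneth}
Let $\Sigma$ and $\Gamma$ be complexes on $V$ and $W$. Let $S\subset V\times W$, and put $T=\{v\in V:S_v\neq\emptyset\}$. There is an isomorphism of graded vector spaces
\[
\HH_*\big(\Sigma[\Gamma]|_S\big)\cong \HH_*(\Sigma|_T)\otimes\bigotimes_{v\in T}\HH_*(\Gamma|_{S_v}).
\]
\end{proposition}

\begin{proof}
Fix an order on $T$. Suppose we are given, for each $v\in T$, a chain complex $B_v$ and a subcomplex $A_v$. For $\tau\subset T$ let $E_v^\tau$ be $B_v$ if $v\in\tau$ and $A_v$ otherwise, and form the subcomplex
\[
\Phi\big((B_v,A_v)_{v\in T}\big)=\sum_{\tau\in\Sigma|_T}\ \bigotimes_{v\in T}E^\tau_v\ \subset\ \bigotimes_{v\in T}B_v .
\]
This construction commutes with direct sums in each of the pairs $(B_v,A_v)$.

We apply it to
\[
B_v=C(2^{S_v}),\qquad A_v=C(\Gamma|_{S_v}).
\]
The tensor product of the $B_v$ is $C(2^S)$. The term indexed by $\tau$ is spanned by the sets $\rho\subset S$ with $\rho_v\in\Gamma$ for all $v\notin\tau$. Thus $\Phi=C(\Sigma[\Gamma]|_S)$. Note that each $B_v$ is acyclic, as $S_v\neq\emptyset$.

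Next we decompose the pair $(B,A)=(B_v,A_v)$. Since $F$ is a field, we may write $A=A'\oplus H$, where $A'$ is acyclic and $H\cong\HH_*(\Gamma|_{S_v})$ has zero differential. Since $B$ is acyclic, there is a graded subspace $H'\subset B$ which the differential maps isomorphically onto $H$. We have $H'\cap A=0$, because no nonzero element of $H$ is a boundary in $A$.

The subcomplex $A'\oplus H\oplus H'$ of $B$ is acyclic, and hence so is the quotient. A bounded acyclic complex of vector spaces is projective in the category of complexes, so our subcomplex has an acyclic complement $B'$. We obtain
\begin{equation}\label{pairs}
(B,A)=(A',A')\oplus(B',0)\oplus(H\oplus H',H).
\end{equation}

Expand $\Phi$ using (\ref{pairs}) at every $v\in T$. A summand that uses the first pair at some $v$ is the tensor product of $A'$ with another complex, and is acyclic. Similarly, a summand that uses the second pair at some $v$ has $B'$ as a tensor factor, and is acyclic.

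Only the summand that uses the third pair at every $v$ remains. That pair is isomorphic to
\[
\big(C(2^{\{v\}}),\,C(\{\emptyset\})\big)\otimes \HH_*(\Gamma|_{S_v}),
\]
where the last factor has zero differential. The summand is therefore isomorphic to
\[
C(\Sigma|_T)\otimes\bigotimes_{v\in T}\HH_*(\Gamma|_{S_v}),
\]
and taking homology proves the proposition.
\end{proof}

We need the following facts about the projective plane $P$.

\begin{lemma}\label{lem:plane}
Let $T\subset\{1,\ldots,6\}$.
\begin{enumerate}
\item Suppose $\operatorname{char}F\neq 2$. If $\HH_i(P|_T)\neq0$, then $|T|\le 5$ and $i\le 2$. If $|T|=5$, then $\HH_2(P|_T)\neq 0$.
\item Suppose $\operatorname{char}F=2$. If $\HH_i(P|_T)\neq0$, then $i\le 3$. Moreover $\HH_3(P)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Faces of $P$ have at most three elements, and $P$ has a fundamental class modulo $2$. This proves (2).

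If $\operatorname{char}F\neq2$ then $P$ is acyclic. In particular it has no nonzero cycles made of triangles, and neither does any subcomplex. Finally, deleting a vertex of $P$ removes an open disk and leaves a M\"obius band, whose first homology is nonzero.
\end{proof}

\begin{proposition}\label{prop:leray}
For every $k\ge0$ the following hold.
\begin{enumerate}
\item If $\operatorname{char}F\neq2$, then $L_F(\Sigma_k)=(5^k-1)/2$, and it is attained on a nonempty subset of $V_k$.
\item If $\operatorname{char}F=2$, then $L_F(\Sigma_k)=3(6^k-1)/5$, and it is attained on $V_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=0$ the Leray number is $0$ over any field, and is attained on $V_0$. Assume the claims for $k$, and put $L=L_F(\Sigma_k)$.

Suppose that $\HH_j(\Sigma_{k+1}|_S)\neq0$, and let $T=\{v:S_v\neq\emptyset\}$. By Proposition \ref{prop:kunneth} we can write $j=i+\sum_{v\in T}i_v$ with $\HH_i(P|_T)\neq0$ and $\HH_{i_v}(\Sigma_k|_{S_v})\neq0$ for all $v\in T$. Hence
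\begin{equation}\label{degree bound}
j\le i+|T|\cdot L .
\end{equation}

If $\operatorname{char}F\neq2$, then (\ref{degree bound}) and Lemma \ref{lem:plane} give $j\le 5L+2$. To attain this value take $S=T\times S'$, where $|T|=5$ and $S'\subset V_k$ is a nonempty set on which $L$ is attained, and apply Proposition \ref{prop:kunneth} again.

If $\operatorname{char}F=2$ we find $j\le 6L+3$, and this value is attained on $S=V_{k+1}$. The stated formulas solve the recursions $L\mapsto 5L+2$ and $L\mapsto 6L+3$ with initial value $0$.
\end{proof}

\section{Cohomology of the complement}\label{s:complement}

Fix a complex $\Sigma$ on $V$ with $V\notin\Sigma$. Put $n=|V|$, $R=K[x_v:v\in V]$, $I=I(\Sigma)$ and $U=U(\Sigma)$. We will use the cover (\ref{cover}) to compute both coherent and \'etale cohomology of $U$. The same combinatorial complexes appear in the two computations, with different fields of coefficients.

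Let $\Delta$ be the full simplex whose vertices are the faces of $\Sigma$. For $S\subset V$, let $N_S\subset\Delta$ be the subcomplex whose simplices are the sets $\{\sigma_0,\ldots,\sigma_a\}$ with
\[
S\cap\sigma_0\cap\cdots\cap\sigma_a\neq\emptyset .
\]
Denote by $\check C_S(F)$ the relative cochain complex of the pair $(\Delta,N_S)$ over a field $F$. In degree $a$ it has one basis vector for each set $\{\sigma_0,\ldots,\sigma_a\}$ whose common intersection is disjoint from $S$, and its differential is the \v Cech differential.

\begin{lemma}\label{lem:cech}
The vector space $H^a(\check C_S(F))$ is dual to $\HH_a(\Sigma|_S;F)$.
\end{lemma}

\begin{proof}
As $\Delta$ is contractible, $H^a(\Delta,N_S;F)\cong\widetilde H^{a-1}(N_S;F)$. This includes the case in which $N_S$ is empty, with the convention $\widetilde H^{-1}(\emptyset;F)=F$.

The geometric realization of $\Sigma|_S$ is covered by the closed simplices spanned by the sets $\sigma\cap S$, for $\sigma\in\Sigma$. Each intersection of these is a simplex or is empty, and the nerve of the cover is $N_S$. By the nerve theorem \cite[Theorem 10.6]{bjorner}, the complexes $N_S$ and $\Sigma|_S$ are homotopy equivalent.
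\end{proof}

\begin{proposition}\label{prop:coherent}
We have $\cd(I)=L_K(\Sigma)+1$.
\end{proposition}

\begin{proof}
The alternating \v Cech complex of $\co_U$ for the cover (\ref{cover}) is graded by $\Z^V$. Fix $m\in\Z^V$, and put $S=\{v:m_v<0\}$. The Laurent monomial $x^m$ is regular on $U_\sigma$ if and only if $S\cap\sigma=\emptyset$, so the part of degree $m$ of the \v Cech complex is $\check C_S(K)$. Every $S\subset V$ occurs for some $m$. By Lemma \ref{lem:cech}, the largest $a$ with $H^a(U,\co_U)\neq0$ is $L_K(\Sigma)$.

For $a\ge1$ we have $H^a(U,\co_U)\cong H^{a+1}_I(R)$, which proves the claim when $L_K(\Sigma)\ge1$. When $L_K(\Sigma)=0$ it gives $\cd(I)\le1$, and equality holds because $\cd(I)\ge\hgt(I)\ge1$.
\end{proof}

The next proposition is a form of Yan's bound \cite{yan}.

\begin{proposition}\label{prop:etale}
Let $\ell$ be a prime different from $\operatorname{char}K$. If $L_{\F_\ell}(\Sigma)$ is attained on $V$, then
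\[
\ara(I)\ge L_{\F_\ell}(\Sigma)+1 .
\]
\end{proposition}

\begin{proof}
Enlarging $K$ cannot increase the arithmetic rank, so we may assume that $K$ is algebraically closed. Fix an isomorphism $\mu_\ell\cong\F_\ell$, and put $L=L_{\F_\ell}(\Sigma)$.

On any open set where $x_v$ is invertible, it has a Kummer class in $H^1_{\et}$. For $S\subset V$ let $\kappa_S$ be the cup product, in a fixed order, of these classes for $v\in S$. By the K\"unneth formula, $H^b_{\et}(U_\sigma,\F_\ell)$ has as a basis the $\kappa_S$ with $|S|=b$ and $S\cap\sigma=\emptyset$. These classes are compatible with restriction. Hence row $b$ on the first page of the Mayer--Vietoris spectral sequence of (\ref{cover}) is $\bigoplus_{|S|=b}\check C_S(\F_\ell)$, and
\[
E_2^{a,b}=\bigoplus_{|S|=b}H^a(\check C_S(\F_\ell))\ \Longrightarrow\ H^{a+b}_{\et}(U,\F_\ell).
\]

By Lemma \ref{lem:cech} we have $E_2^{a,b}=0$ if $a>L$ or $b>n$, while $E_2^{L,n}\neq0$ by hypothesis. A differential leaving position $(L,n)$ lands in a column $a>L$, and a differential entering it starts in a row $b>n$. This term therefore survives, and
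\begin{equation}\label{top class}
H^{n+L}_{\et}(U,\F_\ell)\neq0 .
\end{equation}

If $r=\ara(I)$, then $U$ is a union of $r$ affine open sets. Their intersections are affine of dimension at most $n$, and so have no \'etale cohomology with coefficients in $\F_\ell$ above degree $n$, by Artin's theorem \cite[Theorem VI.7.2]{milne}. The spectral sequence of this second cover gives $H^j_{\et}(U,\F_\ell)=0$ for $j>n+r-1$. Comparing with (\ref{top class}), we find $r\ge L+1$.
\end{proof}

\section{The superlinear gap}\label{s:main}

It remains to write down equations. For this we use the bound of Schmitt--Vogel \cite{SV} and Gr\"abe \cite{graebe}.

\begin{lemma}\label{lem:equations}
Let $J\subset K[y_1,\ldots,y_m]$ be generated by squarefree monomials of degree $d$, where $1\le d\le m$. Then $\ara(J)\le m-d+1$.
\end{lemma}

\begin{proof}
For $d\le j\le m$ let $g_j$ be the sum of all squarefree monomials of degree $j$ that belong to $J$. Consider a point outside the zero locus of $J$, and let $\tau$ be the set of coordinates that do not vanish there. Some generator of $J$ divides $y^\tau$, so $y^\tau\in J$ and $|\tau|\ge d$. Every other squarefree monomial of degree $|\tau|$ vanishes at our point, and hence $g_{|\tau|}$ does not. Thus $g_d,\ldots,g_m\in J$ have the same zero locus as $J$.
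\end{proof}

\begin{proposition}\label{prop:upper}
Over any field, $\ara(I_{k+1})\le 6\ara(I_k)-2$.
\end{proposition}

\begin{proof}
Put $r=\ara(I_k)$, and choose $f_1,\ldots,f_r$ generating $I_k$ up to radical. Introduce variables $y_{a,i}$ for $1\le a\le6$ and $1\le i\le r$, and let
\[
J=\big(y_{a,i}\,y_{b,j}\,y_{c,l} : abc\in\mathcal T,\ 1\le i,j,l\le r\big).
\]
By Lemma \ref{lem:equations}, this ideal is generated up to radical by $6r-2$ elements.

Define a homomorphism to $R_{k+1}$ by sending $y_{a,i}$ to the $a$-th copy of $f_i$. By (\ref{recursion}), the image of $J$ generates an ideal with radical $I_{k+1}$. The same is then true of the images of our $6r-2$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Recall from (\ref{identification}) that $I_k=I(\Sigma_k)$. Propositions \ref{prop:coherent} and \ref{prop:leray}(1) give
\[
\cd(I_k)=\frac{5^k-1}{2}+1=\frac{5^k+1}{2}.
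\]
By Proposition \ref{prop:leray}(2) we may apply Proposition \ref{prop:etale} with $\ell=2$, and obtain
\[
\ara(I_k)\ge\frac{3(6^k-1)}{5}+1=\frac{3\cdot6^k+2}{5}.
\]
The right side equals $1$ for $k=0$, and satisfies the recursion $r\mapsto 6r-2$. Proposition \ref{prop:upper} now shows that equality holds.

Finally, the function $t\mapsto t^\alpha$ is convex and $5^\alpha=6$, so
\begin{equation}\label{convexity}
\Big(\frac{5^k+1}{2}\Big)^{\alpha}\le\frac{6^k+1}{2}\le\frac{3\cdot6^k+2}{5}.
\end{equation}
As $\alpha>1$ and $\cd(I_k)$ tends to infinity, so does $\ara(I_k)/\cd(I_k)$.
\end{proof}

For the two corollaries we use Lyubeznik's theorem \cite{lyubeznik}: over any field, a squarefree monomial ideal $I\subset R$ satisfies
\begin{equation}\label{cd equals pd}
\cd(I)=\pd_R(R/I).
\end{equation}

\begin{proof}[Proof of Corollary \ref{corB}]
Fix $k\ge1$, and put $h=(5^k+1)/2$ and $Q=3(6^k-1)/5$. Then $h\le Q<6^k$. Let $\Sigma'$ be the complex obtained from $\Sigma_k$ by adding all subsets of $V_k$ with fewer than $h$ elements. We still have $V_k\notin\Sigma'$, and we set $J=I(\Sigma')\subset R_k$.

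For every $S\subset V_k$, the inclusion $C(\Sigma_k|_S)\subset C(\Sigma'|_S)$ is an equality in degrees $\ge h$. It follows that, over any field $F$,
\begin{equation}\label{same homology}
\HH_i(\Sigma'|_S;F)=\HH_i(\Sigma_k|_S;F)\qquad\text{for } i\ge h .
\end{equation}

Take $F=K$ in (\ref{same homology}). As $L_K(\Sigma_k)=h-1$, we find $L_K(\Sigma')\le h-1$, and so $\cd(J)\le h$ by Proposition \ref{prop:coherent}. Every nonface of $\Sigma'$ has at least $h$ elements, so $\hgt(J)\ge h$. Hence $\hgt(J)=\cd(J)=h$. Local cohomology of a polynomial ring vanishes below the height, so $H^h_J(R_k)$ is the only nonzero local cohomology module. By (\ref{cd equals pd}) the projective dimension of $R_k/J$ equals the height of $J$, and so $R_k/J$ is Cohen--Macaulay.

Now take $F=\F_2$ in (\ref{same homology}). Since $Q\ge h$, Proposition \ref{prop:leray}(2) shows that $L_{\F_2}(\Sigma')=Q$, and that it is attained on $V_k$. Proposition \ref{prop:etale} and (\ref{convexity}) give $\ara(J)\ge Q+1\ge h^\alpha$.
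\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By (\ref{cd equals pd}) and Proposition \ref{prop:coherent}, the projective dimension of $R_k/I_k$ is $L_K(\Sigma_k)+1$ over any field $K$. Its two values are given by Proposition \ref{prop:leray}.
\end{proof}

\appendix
\section{Characteristic two}

Suppose that $\operatorname{char}K=2$. Corollary \ref{corC} and Proposition \ref{prop:upper} show that in this case $\ara(I_k)=\cd(I_k)$. A gap among monomial ideals reappears if the projective plane is replaced by a complex with $3$-torsion.

\begin{proposition}
If $\operatorname{char}K=2$, the ratio $\ara(I)/\cd(I)$ is unbounded as $I$ ranges over squarefree monomial ideals in polynomial rings over $K$.
\end{proposition}

\begin{proof}
Attach a disk to a circle by the standard map of degree $3$, and let $M$ be a triangulation of the resulting space, with $m$ vertices. Then $M$ has dimension two, it is acyclic over $K$, and $\HH_3(M;\F_3)\neq0$. Put $\Gamma_0=\Sigma_0$ and $\Gamma_{k+1}=M[\Gamma_k]$.

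If $\HH_i(M|_T;K)\neq0$, then $|T|\le m-1$ and $i\le2$, for the reason given in Lemma \ref{lem:plane}. The argument of Proposition \ref{prop:leray} therefore gives
\[
L_K(\Gamma_{k+1})\le(m-1)L_K(\Gamma_k)+2,\qquad
L_{\F_3}(\Gamma_{k+1})=m\,L_{\F_3}(\Gamma_k)+3,
\]
and shows that $L_{\F_3}(\Gamma_k)$ is attained on the whole underlying set. By Proposition \ref{prop:coherent} we have $\cd(I(\Gamma_k))=O((m-1)^k)$. By Proposition \ref{prop:etale} we have $\ara(I(\Gamma_k))\ge 3m^{k-1}$ for $k\ge1$, and the claim follows.
\end{proof}

\begin{thebibliography}{Ayz13}

\bibitem[Ayz13]{ayzenberg}
A.~Ayzenberg, \emph{Substitutions of polytopes and of simplicial complexes, and multigraded Betti numbers}, Trans. Moscow Math. Soc. \textbf{74} (2013), 175--202.

\bibitem[Bar95]{barile}
M.~Barile, \emph{Arithmetical ranks of ideals associated to symmetric and alternating matrices}, J. Algebra \textbf{176} (1995), 59--82.

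\bibitem[Bj\"o95]{bjorner}
A.~Bj\"orner, \emph{Topological methods}, Handbook of combinatorics, Elsevier, 1995, pp.~1819--1872.

\bibitem[BS90]{BS}
W.~Bruns and R.~Schw\"anzl, \emph{The number of equations defining a determinantal variety}, Bull. London Math. Soc. \textbf{22} (1990), 439--445.

\bibitem[Gr\"a85]{graebe}
H.-G.~Gr\"abe, \emph{\"Uber den arithmetischen Rang quadratfreier Potenzproduktideale}, Math. Nachr. \textbf{120} (1985), 217--227.

\bibitem[Lyu84]{lyubeznik}
G.~Lyubeznik, \emph{On the local cohomology modules $H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an $R$-sequence}, Complete intersections (Acireale, 1983), Lecture Notes in Math., vol.~1092, Springer, 1984, pp.~214--220.

\bibitem[Mil80]{milne}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton Mathematical Series, vol.~33, Princeton University Press, 1980.

\bibitem[Mus00]{mustata}
M.~Musta\c t\u a, \emph{Local cohomology at monomial ideals}, J. Symbolic Comput. \textbf{29} (2000), 709--720.

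\bibitem[NS94]{NS}
N.~Nisan and M.~Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity \textbf{4} (1994), 301--313.

\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[Rei76]{reisner}
G.~Reisner, \emph{Cohen--Macaulay quotients of polynomial rings}, Adv. Math. \textbf{21} (1976), 30--49.

\bibitem[SV79]{SV}
T.~Schmitt and W.~Vogel, \emph{Note on set-theoretic intersections of subvarieties of projective space}, Math. Ann. \textbf{245} (1979), 247--253.

\bibitem[TV26]{TV}
M.~C.~Tsakiris and M.~Varbaro, \emph{\'Etale and quasicoherent cohomological dimensions of subspace arrangements}, preprint, 2026, arXiv:2606.20448.

\bibitem[Yan00]{yan}
Z.~Yan, \emph{An \'etale analog of the Goresky--MacPherson formula for subspace arrangements}, J. Pure Appl. Algebra \textbf{146} (2000), 305--318.

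\end{thebibliography}

\end{document}
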